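\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\PM}{{\mathbf P}_{\mathcal M}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\Pb}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\F}{{\mathbb F}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\PGL}{PGL}

\title{On Markov chains induced by partitions of recurrent\\ transition probability matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A partition $\cM$ of a denumerable transition probability matrix $P$ induces a transition probability function $\PM$ on the probability vectors, which governs the filter of a hidden Markov chain. Kaijser proved that $\PM$ is asymptotically stable if $P$ is irreducible, aperiodic and positively recurrent and a contraction condition holds.

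We determine how far positive recurrence can be relaxed. Under a condition on the return times of $P$, and for an arbitrary partition, the distributions of the filter merge in the Kantorovich metric if and only if a condition on the supports of matrix products holds, and if and only if the filter forgets its prior. The condition on the return times is the weakest possible: for every return time distribution violating it, the theorem fails for some $P$ and $\cM$. We also give a series test which decides exactly which bounds on the tail of the return time make the support condition sufficient for merging in distribution. A tail $o(\log\log\log t/\log t)$ is enough, and a tail $O(\log\log\log t/\log t)$ is not.
\end{abstract}

\noindent{\bf MR Subject Classification.} Primary 60J05; Secondary 60J10, 60G35, 60J50.

\section{Introduction}

\subsection{Partitions and the filtering process.}
Let $S$ be a denumerable set and let $P$ be a transition probability matrix (tr.pr.m) on $S$. As in \cite{Kai11}, a {\bf partition} of $P$ is a denumerable family $\cM=\{M(w):w\in\cW\}$ of nonnegative matrices with sum $P$. For a word $v=(w_1,\dots,w_n)$ we write $M(v)=M(w_1)\cdots M(w_n)$. We call $\cM$ {\bf positive} if each $M(w)$ has the same zero entries as $P$.

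Let $K$ be the set of probability row vectors on $S$, with the $l_1$-norm $\|\cdot\|$, and let $e^i\in K$ be the unit mass at $i$. For $x\in K$, let $\Pb_x$ be the distribution of a sequence $X_0,Y_1,X_1,Y_2,\dots$ such that
\[
\Pb_x[X_0=i_0,Y_1=w_1,\dots,Y_n=w_n,X_n=i_n]=x_{i_0}M(w_1)_{i_0,i_1}\cdots M(w_n)_{i_{n-1},i_n}.
\]
We write $\Pb_i$ for $\Pb_{e^i}$. The chain $\{X_n\}$ is hidden and the letters $Y_n$ are observed. The {\em filtering process} is
\[
Z_n^x=xM(Y_1,\dots,Y_n)/\|xM(Y_1,\dots,Y_n)\|.
\]
Under $\Pb_x$ it is the conditional distribution of $X_n$ given $Y_1,\dots,Y_n$.

\subsection{The transition probability function $\PM$.}
Under $\Pb_x$ the sequence $\{Z_n^x\}$ is a Markov chain on $K$. Its transition probability function $\PM$ sends $z$ to $zM(w)/\|zM(w)\|$ with probability $\|zM(w)\|$. We consider three ways in which the initial vector may be forgotten.
\begin{itemize}
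\item $\PM$ is {\bf asymptotically stable} if $\PM^n(x,\cdot)$ converges weakly to a probability measure on $K$ which is the same for all $x$.
\item $\PM$ is {\bf weakly contracting} (the term is from \cite{Kai13}) if
\[
d_K(\PM^n(x,\cdot),\PM^n(y,\cdot))\to0\quad\text{for all }x,y\in K,
\]
where $d_K$ is the Kantorovich metric.
\item $\cM$ has the {\bf filter stability property} if $\E_x\|Z_n^x-Z_n^y\|\to0$ whenever $\supp x\subset\supp y$.
\end{itemize}
For an irreducible, positively recurrent $P$ the first two notions coincide (see section 6). For a null recurrent $P$ the first is impossible, since the barycenter $xP^n$ of $\PM^n(x,\cdot)$ escapes to infinity. Weak contraction then takes its place, in the same way as Orey's theorem takes the place of convergence to equilibrium for $P$ itself.

\subsection{Previous work.}
The subject goes back to Blackwell \cite{Bla57}. For finite $S$ and irreducible, aperiodic $P$, Kaijser \cite{Kai75} obtained asymptotic stability under {\bf Condition A}: some product $M(v)$ is nonzero and all its nonzero rows have the same support. Kochman and Reeds \cite{KR06} weakened this to the existence of a rank 1 limit of normalized products.

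Our starting point is Theorem 1.1 of \cite{Kai11}. It gives asymptotic stability for denumerable $S$ when $P$ is irreducible, aperiodic and positively recurrent and {\bf Condition B} holds. Roughly, Condition B asks for a word $v$ which carries a large compact set of vectors close to one normalized row of $M(v)$; it is recalled in section 7. It follows from {\bf Condition B1}: a sequence of products, normalized in operator norm, converges row by row to a rank 1 matrix of norm 1. Chigansky and van Handel \cite{CvH10} then found a necessary and sufficient condition, and showed that asymptotic stability is equivalent to filter stability. Their condition is stated in terms of two stationary filters, and like Condition B it has a meaning only for positively recurrent $P$.

For general state spaces, van Handel \cite{vH09} proved filter stability for ergodic signals with nondegenerate observations, and Kaijser \cite{Kai13} proved weak contraction under a coupling condition. Both papers assume an invariant probability measure for the signal. Results without this assumption, such as \cite{vH08}, ask instead for informative observations.

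Our methods owe much to the theory of Poisson boundaries. The argument of section 5 is a pathwise form of the entropy method of Kaimanovich and Vershik \cite{KV83} and Kaimanovich \cite{Kam00}. The words observed between the visits to a fixed state drive a random walk on a free semigroup. Forghani and Tiozzo \cite{FT19} identified the boundary of such a walk when the word length has finite entropy, which is in substance the finite entropy case of our Theorem \ref{aux}. Chawla and Frisch \cite{CF25} showed that this identification can fail for some step distributions.

\subsection{The main theorem.}
Let $P$ be irreducible and recurrent. For a state $o$ put $u(n)=(P^n)_{o,o}$, and let $0=\tau_0<\tau_1<\cdots$ be the times of the visits to $o$ under $\Pb_o$. The following condition replaces positive recurrence.

\medskip\noindent{\bf Condition R.} {\em For some state $o$,
\[
\limsup_{k\to\infty}u(\tau_k)^{1/k}=1\qquad\Pb_o\text{-a.s.}
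\]}

By the Hewitt--Savage law the upper limit is a constant, and this constant depends only on the distribution of $\tau_1$. We may therefore also speak of a distribution satisfying Condition R. The condition clearly holds if $P$ is positively recurrent. We shall see that it holds if $\tau_1$ has finite entropy, however heavy its tail, and also if
\begin{equation}\label{lll}
\Pb_o[\tau_1>t]=o(\log\log\log t/\log t).
\end{equation}
In particular it holds for the simple random walks on $\mathbb Z$ and $\mathbb Z^2$.

Next, for $x\in K$ let
\[
s(x)=\sup\Big\{\sum_{j:\,M(v)_{i,j}>0}x_j\;:\;i\in S,\ v\text{ a word}\Big\}.
\]
This number tells how much of $x$ fits into the support of one row of one product. The following condition replaces Condition B.

\medskip\noindent{\bf Condition D.} {\em For every $x\in K$ we have $\sup_n s(Z_n^x)=1$, $\Pb_x$-a.s.}
\medskip

No contraction is asked for: the filter must approach the support of a row, not the row itself. Condition D follows from Condition B, from Condition A, and from positivity of $\cM$ (Proposition \ref{onD}).

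\begin{theorem}\label{main}
Let $P$ be an irreducible, aperiodic, recurrent tr.pr.m on a denumerable set, satisfying Condition R, and let $\cM$ be any partition of $P$.

a) For all $i,j\in S$ we have $d_K(\PM^n(e^i,\cdot),\PM^n(e^j,\cdot))\to0$.

b) The following statements are equivalent:
\begin{itemize}
\item[(i)] Condition D holds;
\item[(ii)] $\PM$ is weakly contracting;
\item[(iii)] $\cM$ has the filter stability property.
\end{itemize}
If $P$ is positively recurrent, they are also equivalent to asymptotic stability of $\PM$.
\end{theorem}

Thus Theorem 1.1 of \cite{Kai11} is a special case. A change in the condition on $\cM$ cannot be avoided, since Condition B1 is not sufficient for null recurrent $P$, even under Condition R (Example \ref{exB1}).

\subsection{Exceptional cases.}
No weaker condition on the distribution of the return time can replace Condition R.

\begin{theorem}\label{sharp1}
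Let $f$ be a probability distribution on $\{1,2,\dots\}$ whose support has greatest common divisor 1, and which does not satisfy Condition R. Then there exist an irreducible, aperiodic, recurrent tr.pr.m having a state with return time distribution $f$, and a positive partition of it which does not have the filter stability property.
\end{theorem}

Here (i) holds and (iii) fails. This does not settle (ii), since two filters may stay far apart while their distributions merge. A second construction deals with the distributions. Throughout the paper we put
\[
t_m=2^{2^m},\qquad m=0,1,2,\dots
\]

\begin{theorem}\label{sharp2}
Let $F:[1,\infty)\to(0,1]$ be nonincreasing. The following statements are equivalent.

a) For every $C>0$,
\begin{equation}\label{series}
\sum_{m}\exp\big(-C\,2^mF(t_m)\big)=\infty .
\end{equation}

b) If $P$ is irreducible, aperiodic and recurrent, and $\Pb_o[\tau_1>t]\le F(t)$ for some state $o$ and all large $t$, then $\PM$ is weakly contracting for every partition $\cM$ satisfying Condition D.

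If a) fails, there is a counterexample to b) in which all entries of all the matrices $M(w)$ are positive.
\end{theorem}

In particular the symbol $o$ in (\ref{lll}) cannot be replaced by $O$. We do not know whether (ii) can be made to fail, under Condition D, with an {\em exactly} prescribed distribution $f$ as in Theorem \ref{sharp1}.

\subsection{The plan of the paper.}
Section 2 fixes notation. In section 3 we study a function $\Delta$ on $K$ which measures the lasting effect of knowing $X_0$. Section 4 concerns Condition R. In section 5 we show that under this condition $\Delta$ is harmonic for $\PM$ and vanishes where $s=1$, and in section 6 we deduce Theorem \ref{main}. Section 7 compares Condition D with the earlier conditions and section 8 contains examples. Theorems \ref{sharp1} and \ref{sharp2} are proved in section 9.

\section{Further notation.}
For a real function $\varphi$ on $K$, let $\gamma(\varphi)$ be its Lipschitz constant. The Kantorovich metric is
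\[
d_K(\mu,\nu)=\sup\Big\{\int\varphi\,d\mu-\int\varphi\,d\nu:\gamma(\varphi)\le1\Big\}.
\]
As $K$ has diameter at most 2, we may also require $|\varphi|\le1$. This metric metrizes weak convergence. We let $T$ be the transition operator of $\PM$, so that $T^n\varphi(x)=\E_x\varphi(Z_n^x)$.

For $n\le N$ let
\[
Z_{n,N}=e^{X_n}M(Y_{n+1},\dots,Y_N)/\|e^{X_n}M(Y_{n+1},\dots,Y_N)\|.
\]
This is the conditional distribution of $X_N$ given $X_n,Y_1,\dots,Y_N$. We also need the $\sigma$-fields
\[
\cY=\sigma(Y_1,Y_2,\dots),\qquad \cT_N=\cY\vee\sigma(X_N,X_{N+1},\dots),\qquad \cT=\bigcap_N\cT_N.
\]
A {\em cylinder of length $n$} is an event $\{X_0=i_0,\dots,X_n=i_n\}$.

\section{Basic lemmas.}
The link between filter stability and the $\sigma$-field $\cT$ is well known; see \cite{vH09,CvH10}. We need it in the following form.

\begin{lemma}\label{ratio}
Let $x\in K$ and $n\ge0$.

a) The limit $L_n=\lim_{N}(Z_{n,N})_{X_N}/(Z_N^x)_{X_N}$ exists in $(0,\infty)$, $\Pb_x$-a.s. If $B\in\sigma(X_0,\dots,X_n)$ and $X_n$ is constant on $B$, then
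\begin{equation}\label{L}
L_n=\Pb_x[B|\cT]/\Pb_x[B|\cY]\qquad\text{a.s. on }B.
\end{equation}

b) The limit $\Delta(x)=\lim_N\E_x\|Z_{0,N}-Z_N^x\|$ exists, and
\begin{equation}\label{Delta}
T^n\Delta(x)=\lim_{N\to\infty}\E_x\|Z_{n,N}-Z_N^x\|=\sum_B\E_x\big|\Pb_x[B|\cT]-\Pb_x[B|\cY]\big|,
\end{equation}
where $B$ runs over the cylinders of length $n$.
\end{lemma}

\begin{proof}
Suppose $X_n=j$ on $B$. By the Markov property there is a function $\beta$ of $Y_1,\dots,Y_n$ such that
\[
\Pb_x[B|\cT_N]=\beta\,\frac{M(Y_{n+1},\dots,Y_N)_{j,X_N}}{(xM(Y_1,\dots,Y_N))_{X_N}},\qquad
\Pb_x[B|Y_1,\dots,Y_N]=\beta\,\frac{\|e^jM(Y_{n+1},\dots,Y_N)\|}{\|xM(Y_1,\dots,Y_N)\|}.
\]
On $B$ their quotient is $(Z_{n,N})_{X_N}/(Z_N^x)_{X_N}$. By martingale convergence they tend to $\Pb_x[B|\cT]$ and $\Pb_x[B|\cY]$, which are positive a.s.\ on $B$. This gives a).

For $y,z\in K$ we have $\|y-z\|=2\sum_{k:y_k>0}y_k(1-z_k/y_k)^+$. Hence
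\[
\E_x\|Z_{n,N}-Z_N^x\|=2\E_x\big(1-(Z_N^x)_{X_N}/(Z_{n,N})_{X_N}\big)^+\to2\E_x(1-1/L_n)^+ .
\]
By (\ref{L}) the limit equals $2\sum_B\E_x(\Pb_x[B|\cT]-\Pb_x[B|\cY])^+$, which is the last member of (\ref{Delta}). Finally put $\Delta_N(x)=\E_x\|Z_{0,N}-Z_N^x\|$. Conditioning on $Y_1,\dots,Y_n$ gives $\E_x\|Z_{n,N}-Z_N^x\|=T^n\Delta_{N-n}(x)$, and this tends to $T^n\Delta(x)$.
\end{proof}

\begin{lemma}\label{props}
a) $\Delta(e^i)=0$ for all $i$, and $\gamma(\Delta)\le4$.

b) If $\Delta(x)=0$ and $\supp y\subset\supp x$, then $\Delta(y)=0$.

c) $\cM$ has the filter stability property if and only if $\Delta\equiv0$. In that case $\Pb_x[A|\cY]\in\{0,1\}$ a.s.\ for all $x\in K$ and $A\in\cT$.
\end{lemma}

\begin{proof}
a) The first assertion is clear. For a summable matrix $U$, let $|U|$ be the sum of the absolute values of its entries. If $U\ge0$ has row sums $r_i$ and column sums $c_k$, put $\Phi(U)_{i,k}=r_ic_k/|U|$, with $\Phi(0)=0$. If $|U|\ge|U'|>0$, then
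\[
\Phi(U)_{i,k}-\Phi(U')_{i,k}=\frac{(r_i-r_i')c_k}{|U|}+\frac{r_i'(c_k-c_k')}{|U|}+r_i'c_k'\Big(\frac1{|U|}-\frac1{|U'|}\Big).
\]
So $|\Phi(U)-\Phi(U')|\le3|U-U'|$, and this is also true if $U'=0$. With $U(x,v)_{i,k}=x_iM(v)_{i,k}$ we have
\[
\Delta_N(x)=\sum_{v\in\cW^N}|U(x,v)-\Phi(U(x,v))|,\qquad\sum_{v\in\cW^N}|U(x,v)-U(y,v)|=\|x-y\|.
\]
Therefore $\gamma(\Delta_N)\le4$ for all $N$.

b) By (\ref{Delta}), $\Delta(x)=0$ means that each $\Pb_x[X_0=i|\cT]$ has a $\cY$-measurable version. By Bayes' formula, $\Pb_y[X_0=i|\cT]$ is obtained by normalizing the numbers $(y_i/x_i)\Pb_x[X_0=i|\cT]$, $i\in\supp x$. It thus has such a version too.

c) Since $\Delta_N(y)=\sum_iy_i\E_i\|Z_N^{e^i}-Z_N^y\|$, we have $\Delta(y)=0$ exactly when $\E_i\|Z_N^{e^i}-Z_N^y\|\to0$ for all $i\in\supp y$. The equivalence follows from this and from
\[
\E_x\|Z_N^x-Z_N^y\|\le\Delta_N(x)+\sum_ix_i\E_i\|Z_N^{e^i}-Z_N^y\|.
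\]
If $\Delta\equiv0$, then by (\ref{Delta}) the $\sigma$-field $\cT$ and the sequence $\{X_n\}$ are conditionally independent given $\cY$. Every $A\in\cT$ is then conditionally independent of itself.
\end{proof}

\begin{lemma}\label{upper}
If $P$ is irreducible, aperiodic and recurrent, then for all $x,y\in K$
\[
\limsup_{N\to\infty}d_K(\PM^N(x,\cdot),\PM^N(y,\cdot))\le\sup_n\big(T^n\Delta(x)+T^n\Delta(y)\big).
\]
\end{lemma}

\begin{proof}
If $\gamma(\varphi)\le1$ and $|\varphi|\le1$, then
\[
\Big|T^N\varphi(x)-\sum_j(xP^n)_j\,T^{N-n}\varphi(e^j)\Big|=|\E_x\varphi(Z_N^x)-\E_x\varphi(Z_{n,N})|\le\E_x\|Z_N^x-Z_{n,N}\|,
\]
and the same holds for $y$. By (\ref{Delta}) the upper limit is at most $T^n\Delta(x)+T^n\Delta(y)+\|xP^n-yP^n\|$ for each $n$. Orey's theorem \cite{Ore62} states that under our hypotheses $\|xP^n-yP^n\|\to0$.
\end{proof}

\section{On return times.}
Condition R says that the lower speed of the random walk $\{\tau_k\}$ in the Green metric is zero. The next lemma is in the spirit of the comparison of Green speed and entropy in \cite{BHM08}.

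\begin{lemma}\label{sets}
Condition R holds at the state $o$ if and only if for every $\epsilon>0$ there are sets $A_k$ of integers, with $|A_k|\le e^{\epsilon k}$ for large $k$, such that $\Pb_o[\tau_k\in A_k\text{ infinitely often}]>0$.
\end{lemma}

\begin{proof}
Suppose such sets exist. Since $\Pb_o[\tau_k=t]\le u(t)$, for large $k$ we have
\[
\Pb_o[\tau_k\in A_k,\ u(\tau_k)\le e^{-2\epsilon k}]\le e^{-\epsilon k}.
\]
By the Borel--Cantelli lemma the constant $\limsup u(\tau_k)^{1/k}$ is at least $e^{-2\epsilon}$.

Conversely assume Condition R. Put $m=\lceil e^{2\epsilon k}\rceil\ge2$. Then $u(t)\le a_k(t)+b_k(t)$, where
\[
a_k(t)=\sum_{0\le j<mk}\Pb_o[\tau_j=t],\qquad b_k(t)=\Pb_o[\tau_{mk}\le t].
\]
Now $\E_ob_k(\tau_k)$ is the probability that $\tau_k$ is at least the sum of $m$ independent copies of itself. On that event it is the strict maximum of $m+1$ independent, equally distributed variables. So $\E_ob_k(\tau_k)\le1/(m+1)\le e^{-2\epsilon k}$, and a.s.\ $b_k(\tau_k)\le e^{-\epsilon k}/2$ for all large $k$. As $u(\tau_k)\ge e^{-\epsilon k}$ infinitely often, $\tau_k$ lies infinitely often in $A_k=\{t:a_k(t)\ge e^{-\epsilon k}/2\}$. Finally $|A_k|\le2mke^{\epsilon k}\le e^{4\epsilon k}$ for large $k$, and $\epsilon$ was arbitrary.
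\end{proof}

Part b) below resembles the classical test for the growth of partial maxima \cite{BN61}.

\begin{proposition}\label{onR}
Condition R holds in each of the following cases.

a) $\tau_1$ has finite entropy.

b) The function $F(t)=\Pb_o[\tau_1>t]$ satisfies (\ref{series}) for every $C>0$.
\end{proposition}

\begin{proof}
a) Let $H$ denote entropy. Separating the increments larger than $b$ from the others, we get
\[
\E_o[-\log u(\tau_k)]\le H(\tau_k)\le\log(kb+1)+kH(\tau_11_{\{\tau_1>b\}}).
\]
The last entropy tends to 0 as $b\to\infty$. So the left side is $o(k)$, and Fatou's lemma applies.

b) Fix an integer $C\ge1$. Let $B_m$ be the event that the first $C2^m$ increments of $\{\tau_k\}$ are all at most $t_m$. For large $m$ its probability $\beta_m=(1-F(t_m))^{C2^m}$ is at least $\exp(-2C2^mF(t_m))$, so $\sum\beta_m=\infty$. If $m<n$ and $\theta=2^{m-n}$, then
\[
\Pb_o[B_m\cap B_n]=\beta_m\beta_n^{1-\theta}\le2\beta_m\beta_n+2^{1-1/\theta}\beta_m,
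\]
as one sees by comparing $\beta_n$ with $2^{-1/\theta}$. Hence
\[
\sum_{m,n\le N}\Pb_o[B_m\cap B_n]\le(2+o(1))\Big(\sum_{m\le N}\beta_m\Big)^2 .
\]
By the second moment form of the Borel--Cantelli lemma \cite{KS64}, infinitely many $B_m$ occur with probability at least $1/2$. On $B_m$ we have $\tau_k\le k2^{k/C}$ for $k=C2^m$. Since $C$ is arbitrary, Lemma \ref{sets} applies.
\end{proof}

If (\ref{lll}) holds, then $2^mF(t_m)=o(\log m)$, and we are in case b).

\section{An auxiliary theorem.}

\begin{theorem}\label{aux}
Let $P$ be irreducible and recurrent and satisfy Condition R. Then, for every partition of $P$,
\begin{equation}\label{harm}
T\Delta=\Delta\qquad\text{and}\qquad\Delta\le8(1-s).
\end{equation}
\end{theorem}

\begin{proof}
{\bf Step 1.} We work under $\Pb_o$, where $Z_N^{e^o}=Z_{0,N}$. Let $\Theta$ be the shift which deletes the first excursion from $o$, together with its letters. The excursions are independent and equally distributed, so $\Theta$ preserves $\Pb_o$ and is ergodic. Since
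\[
L_n=\lim_N(Z_{n,N})_{X_N}/(Z_{0,N})_{X_N},
\]
we have $L_{\tau_1}\circ\Theta^j=L_{\tau_{j+1}}/L_{\tau_j}$, and therefore
\begin{equation}\label{cocycle}
\log L_{\tau_k}=\sum_{j=0}^{k-1}\log L_{\tau_1}\circ\Theta^j.
\end{equation}
Let ${\mathcal B}_k$ be the family of cylinders given by the paths which start at $o$ and end at their $k$-th return to $o$. Up to a null set these cylinders partition the sample space. By (\ref{L}),
\[
\E_o[1/L_{\tau_1}]=\sum_{B\in{\mathcal B}_1}\E_o\big[\Pb_o[B|\cY];\ \Pb_o[B|\cT]>0\big]\le1 .
\]
Now $\log z\ge1-1/z$, with equality only at $z=1$. So $h=\E_o\log L_{\tau_1}$ is well defined in $[0,\infty]$, and $h=0$ forces $L_{\tau_1}=1$ a.s.

{\bf Step 2.} We show that $h=0$. Otherwise choose $\epsilon$ with $0<2\epsilon<h$. By (\ref{cocycle}) and the ergodic theorem, a.s.\ $L_{\tau_k}\ge e^{2\epsilon k}$ for all large $k$. On the other hand (\ref{L}) gives $L_t\le1/\Pb_o[X_t=o|\cY]$ on $\{X_t=o\}$. For the sets $A_k$ of Lemma \ref{sets} and large $k$ it follows that
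\[
\Pb_o[\tau_k\in A_k,\ L_{\tau_k}\ge e^{2\epsilon k}]\le\sum_{t\in A_k}\Pb_o\big[X_t=o,\ \Pb_o[X_t=o|\cY]\le e^{-2\epsilon k}\big]\le e^{-\epsilon k}.
\]
So a.s.\ $\tau_k\in A_k$ only finitely often, a contradiction.

{\bf Step 3.} We now know that $L_{\tau_k}=1$ a.s.\ for every $k$. For $B\in{\mathcal B}_k$, the event where $\Pb_o[B|\cT]\ne\Pb_o[B|\cY]$ belongs to $\cT$ and is a.s.\ disjoint from $B$, so $\Pb_o[B|\cT]$ vanishes on it. Thus $\Pb_o[B|\cT]\le\Pb_o[B|\cY]$ a.s. Both sides add up to 1 over ${\mathcal B}_k$, and so they are equal. Every cylinder of length $k$ is a.s.\ a union of members of ${\mathcal B}_k$. By (\ref{Delta}) we get $T^k\Delta(e^o)=0$ for all $k$. In other words $\Delta$ vanishes at every vector $e^oM(v)/\|e^oM(v)\|$.

Given $i$, choose a word $v'$ with $M(v')_{o,i}>0$. Then $\supp e^iM(v)\subset\supp e^oM(v')M(v)$ for all $v$. By Lemma \ref{props} b), $\Delta$ vanishes at every vector carried by the support of a row of a product. If $x$ gives mass $a>0$ to such a support, then the normalized restriction of $x$ to it is at distance $2(1-a)$ from $x$. Since $\gamma(\Delta)\le4$, this proves $\Delta\le8(1-s)$.

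We have also shown that $T\Delta(e^i)=0$ for all $i$. By (\ref{Delta}) and the triangle inequality,
\[
|T\Delta(x)-\Delta(x)|\le\lim_N\E_x\|Z_{1,N}-Z_{0,N}\|=\sum_ix_i\,T\Delta(e^i)=0.\qedhere
\]
\end{proof}

\section{The proof of Theorem \ref{main}.}
Since $T\Delta=\Delta$ and $\gamma(\Delta)\le4$, we can use $\Delta/4$ as a test function. Together with Lemma \ref{upper} this shows that the numbers $d_n=d_K(\PM^n(x,\cdot),\PM^n(y,\cdot))$ satisfy
\begin{equation}\label{twosided}
\tfrac14|\Delta(x)-\Delta(y)|\le\inf_nd_n\le\limsup_nd_n\le\Delta(x)+\Delta(y).
\end{equation}
As $\Delta(e^i)=0$, part a) follows, and (ii) is equivalent to $\Delta\equiv0$. So is (iii), by Lemma \ref{props} c).

Suppose that Condition D holds and let $\rho>0$. The first $n$ with $s(Z_n^x)>1-\rho$ is an a.s.\ finite stopping time. By (\ref{harm}), $\Delta(Z_n^x)$ is a bounded martingale whose value at that time is at most $8\rho$. Hence $\Delta(x)\le8\rho$, and $\Delta\equiv0$.

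Conversely suppose that $\Delta\equiv0$. Since $Z_{0,n}$ is a normalized row of a product, we have $1-s(Z_n^x)\le\|Z_n^x-Z_{0,n}\|$. The right side tends to 0 in mean, and Condition D follows.

Finally let $P$ be positively recurrent. Then $\PM$ has an invariant probability measure $\mu$; see \cite[subsection 2.2]{CvH10}. If (ii) holds and $\varphi$ is Lipschitz, then
\[
T^n\varphi(x)-\int\varphi\,d\mu=\int\big(T^n\varphi(x)-T^n\varphi(y)\big)\mu(dy)\to0,
\]
so $\PM$ is asymptotically stable. The converse holds because $d_K$ metrizes weak convergence. \qed

\section{On Condition D.}
Let $P$ have the invariant probability vector $\pi$, and let ${\mathcal P}(K|\pi)$ be the set of probability measures on $K$ with barycenter $\pi$. Condition B of \cite{Kai11} requires, for each $\rho>0$, a state $i$ with the following property. Let $C\subset K$ be any compact set such that $C'=\{z\in C:z_i\ge\pi_i/2\}$ has mass at least $\pi_i/3$ under each $\mu\in{\mathcal P}(K|\pi)$. Then there is a word $v$ with $e^iM(v)\ne0$ and
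\[
\big\|\,zM(v)/\|zM(v)\|-e^iM(v)/\|e^iM(v)\|\,\big\|<\rho\qquad\text{for all }z\in C'.
\]
We use three facts from sections 3 and 5 of \cite{Kai11}. Such a set $C$ always exists; $\gamma(T^n\varphi)\le3\gamma(\varphi)$ for all $n$; and a measure with barycenter $q$ is at Kantorovich distance $\|q-\pi\|$ from ${\mathcal P}(K|\pi)$.

\begin{proposition}\label{onD}
Let $P$ be irreducible, aperiodic and recurrent. Condition D holds if a) $\cM$ is positive, or b) Condition A holds, or c) $P$ is positively recurrent and Condition B holds.
\end{proposition}

\begin{proof}
a) For a word $v$ of length $n$, the support of $e^iM(v)$ is that of $e^iP^n$. For large $n$ it contains any given finite set. So $s\equiv1$.

b) By recurrence the word of Condition A is a.s.\ observed at some time. Right after it, the filter is carried by the common support of the nonzero rows, and $s=1$.

c) Given $\rho$, take $i$, $C'$ and $v$ as above, and let $N$ be the length of $v$. From $z\in C'$ the word $v$ has probability at least $b=\pi_i\|e^iM(v)\|/2$, and it leads to a vector where $s\ge1-\rho/2$. The Lipschitz function $\varphi=(1-(1-s)/\rho)^+$ therefore satisfies $\int T^N\varphi\,d\mu\ge b\pi_i/6$ for all $\mu\in{\mathcal P}(K|\pi)$. Since $\PM^n(x,\cdot)$ has barycenter $xP^n$, which tends to $\pi$, we get $\liminf_nT^{n+N}\varphi(x)\ge b\pi_i/6$. So from every $x$ the set $\{s>1-\rho\}$ is reached with probability at least $b\pi_i/6$. By the Markov property and L\'evy's zero-one law, it is reached with probability 1.
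\end{proof}

By part b), the localization hypothesis in \cite[section 9]{Kai11} is not needed, and Condition A alone gives weak contraction whenever Condition R holds.

\section{Random walk examples.}

\begin{corollary}\label{parity}
Let $S$ be a connected subset of $\mathbb Z^d$ with at least two points. Let $P$ be aperiodic and recurrent, satisfy Condition R, and have $P_{i,j}>0$ for all neighbours $i,j$. Suppose that only the parity of the sum of the coordinates of $X_n$ is observed. Then $\PM$ is weakly contracting, and it is asymptotically stable if $P$ is positively recurrent.
\end{corollary}

\begin{proof}
Fix $i$, and let $v$ be the word of length $n$ observed when the chain starts at $i$ and changes parity at each step. The support of $e^iM(v)$ contains all points of one parity class within graph distance $n$ of $i$. Since $Z_1^x$ is carried by one parity class, $s(Z_1^x)=1$.
\end{proof}

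In \cite[section 10]{Kai11} this was proved for positively recurrent walks on the half line whose holding probabilities are constant or have a strict, isolated maximum. The introduction of \cite{Kai13} points out that for general walks it is unclear how to verify any of the earlier conditions.

The lazy simple random walk on $\mathbb Z^2$ has $u(n)\asymp1/n$. A decomposition at the last visit to $o$ gives $\Pb_o[\tau_1>t]\le1/\sum_{n\le t}u(n)=O(1/\log t)$. So Theorem \ref{main} applies to all its partitions. Its return time also provides the following example.

\begin{example}\label{exB1}
Let $f$ be the return time distribution of this walk. Let $S=\{0,1,\dots\}$ and $\cW=\{1,2,\dots\}$, and let the nonzero entries of $M(w)$ be
\[
M(w)_{0,w-1}=f(w),\qquad M(w)_{i,i-1}=f(w),\quad i\ge1 .
\]
The return time to 0 has distribution $f$, so Condition R holds. Condition B1 holds as well, since row $i$ of $M(1)^n/f(1)^n$ equals $e^0$ for $n\ge i$.

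The letters are independent, and together with $X_0$ they determine the path. Run the paths from $0$ and from $b$ with the same letters. Up to their first common visit to 0, their visits to 0 are those of two independent renewal processes. So the paths meet with probability at most $\sum_{n\ge b}u(n)u(n-b)$. This is less than 1 for large $b$, because $\sum u(n)^2<\infty$. For $x=(e^0+e^b)/2$, the number $\Delta(x)$ is the probability that they never meet. By (\ref{twosided}), $\PM$ is not weakly contracting.
\end{example}

\section{Exceptional cases.}
In both constructions $M(w)=p(w)Q(w)$, where $p$ is a probability distribution on $\cW$ and each $Q(w)$ is a tr.pr.m. The letters are then independent with distribution $p$, and independent of $X_0$. Given the letters, $\{X_n\}$ is a Markov chain with the successive matrices $Q(Y_1),Q(Y_2),\dots$

\subsection{The proof of Theorem \ref{sharp1}.}
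{\bf Step 1. The partition.} Since Condition R fails, $f$ has unbounded support, and there is $h>0$ such that a.s.\ $u(\tau_k)\le e^{-2hk}$ for all large $k$. Put $\cW=\supp f$, $r(l)=2^{-l}f(l)$ and $\bar r=\sum_lr(l)$. For $0<\epsilon\le1/2$ and $w,l\in\cW$ define
\[
q(w,l)=(1-\epsilon2^{-w}\bar r)1_{\{l=w\}}+\epsilon2^{-w}r(l)>0 .
\]
Then $\sum_lq(w,l)=1$ and $\sum_wf(w)q(w,l)=f(l)$. The distribution $r/\bar r$ has finite mean, hence finite entropy. So we can fix $\epsilon$ so small that every $q(w,\cdot)$ has entropy at most $h/2$. On $S=\{0,1,\dots\}$ let the nonzero entries of $M(w)$ be
\[
M(w)_{0,l-1}=f(w)q(w,l),\qquad M(w)_{i,i-1}=f(w),\quad i\ge1.
\]
This is a positive partition of an irreducible, aperiodic tr.pr.m, and the return time to 0 has distribution $f$. Given the letters $y=(y_1,y_2,\dots)$, a visit to 0 at time $n$ is followed by the next one at time $n+l$ with probability $q(y_{n+1},l)$.

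{\bf Step 2. A thin set of times.} Define the weight of a sequence $0=n_0<\dots<n_k$ with increments in $\cW$ as $\prod_{j<k}q(y_{n_j+1},n_{j+1}-n_j)$. For $0<c\le1$, call the sequence {\em admissible} for $y$ if, for every $j\le k$,
\[
\text{the weight of }(n_0,\dots,n_j)\text{ is at least }ce^{-hj},\qquad u(n_j)\le c^{-1}e^{-2hj}.
\]
Let $a(y)$ be the probability under $\Pb_0$, given $Y=y$, that $(\tau_0,\dots,\tau_k)$ is admissible for all $k$. The pairs $(Y_{\tau_j+1},\tau_{j+1}-\tau_j)$ are independent with distribution $f(w)q(w,l)$. By the law of large numbers we can thus fix $c$ so small that $\E a(Y)>0$.

Let $\Gamma(y)$ be the set of last terms of admissible sequences. At most $c^{-1}e^{hk}$ admissible sequences have $k$ steps, so
\begin{equation}\label{thin}
\sum_{n\in\Gamma(y)}u(n)<\infty .
\end{equation}
Whether $n\in\Gamma(y)$ depends only on $y_1,\dots,y_n$. Moreover, by induction on $k$, the admissible sequences and their weights do not change if we alter the letters $y_{n+1}$ with $n\notin\Gamma(y)$.

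{\bf Step 3. A path which avoids it.} For a set $\Gamma$ of times, let $a_b(y,\Gamma)$ be the probability under $\Pb_b$, given $Y=y$, that $X_n\neq0$ for all $n\in\Gamma$. It depends only on the letters $y_{n+1}$ with $n\notin\Gamma$. For fixed $\Gamma$ its mean is
\[
g_b(\Gamma)=\Pb_0[b+\tau_k\notin\Gamma\text{ for all }k\ge0].
\]
A fixed set $\Gamma$ satisfying (\ref{thin}) contains a.s.\ only finitely many $\tau_k$, and hence $g_b(\Gamma)>0$ for some $b$. So we can fix $b$ such that $\E[a(Y)g_b(\Gamma(Y))]>0$.

Let $Y'$ be an independent copy of $Y$. Put $Y''_{n+1}=Y_{n+1}$ if $n\in\Gamma(Y)$, and $Y''_{n+1}=Y'_{n+1}$ otherwise. The choice depends only on earlier letters, so $Y''$ is distributed as $Y$. By Step 2, $\Gamma(Y'')=\Gamma(Y)$ and $a(Y'')=a(Y)$, while $a_b(Y'',\Gamma(Y''))=a_b(Y',\Gamma(Y))$. Therefore
\[
\E\big[a(Y)\,a_b(Y,\Gamma(Y))\big]=\E\big[a(Y)\,g_b(\Gamma(Y))\big]>0 .
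\]
Let $x=(e^0+e^b)/2$, and let $A\in\cT$ be the event that $X_n=0$ for only finitely many $n\notin\Gamma(Y)$. Then $\Pb_x[A|\cY]\ge a(Y)/2$ and $\Pb_x[A^c|\cY]\ge a_b(Y,\Gamma(Y))/2$. With positive probability both are positive. By Lemma \ref{props} c), the filter stability property fails. \qed

\subsection{A lemma on projective linear groups.}
To keep the distributions apart, we must be able to recover information about the initial vector from the value of the filter alone. We shall store this information in a locally finite group. The use of ever rarer group elements to protect earlier information is inspired by \cite{FHTV19,CF25}. To reach the threshold (\ref{series}), the logarithm of the order of each finite subgroup must be proportional to the amount of information stored in it. The groups $\PGL_2$ permit this.

Recall that each element of a free product $G*\langle a\rangle$, with $\langle a\rangle$ infinite cyclic, has a unique {\em reduced form}
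\[
g_0a^{\epsilon_1}g_1\cdots a^{\epsilon_n}g_n,\qquad g_j\in G,\quad\epsilon_j=\pm1,
\]
in which $g_j\ne1$ whenever $\epsilon_j=-\epsilon_{j+1}$. Statements like the next one are known in the theory of mixed identities (see \cite{BST23}); we include the proof.

\begin{lemma}\label{pgl}
Let $\F\subset\F'$ be finite fields, and let $\omega\ne1$ be an element of $\PGL_2(\F)*\langle a\rangle$ whose reduced form has $n$ letters $a^{\pm1}$. Substitute for $a$ a uniformly chosen $2\times2$ matrix over $\F'$. The probability that this matrix is invertible and that $\omega$ takes the value 1 in $\PGL_2(\F')$ is at most $n/|\F'|$.
\end{lemma}

\begin{proof}
We may assume $n\ge1$. Represent each $g_j$ by a matrix, and replace $a^{-1}$ by the adjugate of $a$. We get a matrix $W(a)$ whose entries are polynomials of degree at most $n$ in the entries of $a$.

Take $a=\xi\eta^{\top}$, with column vectors $\xi,\eta$ over the algebraic closure. Its adjugate is $(J\eta)(J\xi)^{\top}$, where $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. For nonzero $\xi,\eta$, the matrix $W(a)$ is thus a rank 1 matrix multiplied by scalars of the forms
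\[
\eta^\top g_j\xi,\qquad(J\xi)^\top g_jJ\eta,\qquad\eta^\top g_jJ\eta,\qquad(J\xi)^\top g_j\xi .
\]
The first two are nonzero polynomials. The last two occur only when $\epsilon_j=-\epsilon_{j+1}$. They vanish identically only if every nonzero vector is an eigenvector of $g_j$, that is if $g_j=1$ in $\PGL_2$, which is excluded. So $W(a)$ has rank 1 for some $a$, and in particular it is not always a scalar matrix.

One of $W_{1,2}$, $W_{2,1}$, $W_{1,1}-W_{2,2}$ is therefore a nonzero polynomial. By the Schwartz--Zippel lemma \cite{Sch80}, a nonzero polynomial of degree at most $n$ vanishes at a uniformly chosen point with probability at most $n/|\F'|$.
\end{proof}

\subsection{The proof of Theorem \ref{sharp2}.}
That a) implies b) follows from Proposition \ref{onR} and Theorem \ref{main}. Suppose that a) fails, and put
\[
q_m=\min\{F(t_{m+5})/2,\ m2^{-m}\},\qquad m\ge1 .
\]
This positive sequence decreases to 0, and there is an integer $C\ge1$ such that
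\begin{equation}\label{conv}
\sum_m\exp(-C2^mq_m)<\infty .
\end{equation}
In particular $q_m\ge2^{-m}$ for large $m$. The construction depends on a large integer $m_0\ge5$ and a small number $\epsilon\in(0,1/4)$, which are fixed in Step 3.

Let $\F_0\subset\F_1\subset\cdots$ be fields with $|\F_m|=t_m$. Put $G_m=\PGL_2(\F_m)$ and $G=\bigcup_mG_m$. The {\em level} of $g\in G$ is the least $m$ with $g\in G_m$. Note that $|G_m|\le t_m^3$, $t_{m+1}=t_m^2$ and $\sum_m1/t_m<1$. Fix two different elements $c_1,c_2$ of order 2 in $G_0$, which is the symmetric group on three objects.

\medskip
{\bf Step 1. Two disjoint subsets of $G$.} We use two kinds of {\em symbols}. For $m>m_0$ there is a formal symbol $\alpha_m$, with cost $m+2$ and with a value $a_m\in G_m$ to be chosen. Each $g\in G$ is a {\em noise symbol}, with value $g$ and with cost $4\cdot2^m+2$, where $m$ is its level. The cost of a finite string of symbols is the sum of their costs. Its value is the product of their values, later symbols being written to the left.

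The sum of $2^{-\text{cost}}$ over all symbols is at most $1/2$, so over all strings it is at most 2. Hence at most $2^{L+1}$ strings have cost at most $L$.

The {\em $m$-head} of a string is the part before the first $\alpha_j$ with $j>m$, or the whole string if there is no such symbol. Call a string {\em good} if
\begin{itemize}
\item its $m_0$-head is empty, and
\item for each $m>m_0$, its $m$-head has cost at most $2^{m-3}$ and has no noise symbol outside $G_{m-1}$.
\end{itemize}
Initial parts of good strings are good. Let $V_m$ be the set of good strings with no $\alpha_j$, $j>m$. These sets increase, $V_{m_0}$ consists of the empty string, and $|V_m|\le2t_m^{1/8}$. Put
\[
\Omega_m^i=\{gc_ig'^{-1}:\ g,g'\text{ are values of strings in }V_m\},\qquad i=1,2 .
\]
We claim that the $a_m$ can be chosen so that $\Omega_m^1$, $\Omega_m^2$ and $\{1\}$ are pairwise disjoint for every $m\ge m_0$.

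This is clear for $m=m_0$. Suppose it holds for $m-1$, and for the moment give $\alpha_m$ the value $a$ in $G_{m-1}*\langle a\rangle$. A string in $V_m$ then has a value $g_Na\cdots g_1ag_0$, where all $g_j\in G_{m-1}$ and $g_0$ is the value of a string in $V_{m-1}$. So the elements $gc_ig'^{-1}$ have the form
\[
g_Na\cdots g_1a\,z\,a^{-1}g_1'^{-1}\cdots a^{-1}g_{N'}'^{-1},\qquad z\in\Omega_{m-1}^i .
\]
As $z\ne1$, this form is reduced. It determines $z$, which is the factor with index equal to the number of positive exponents. Hence the required disjointness holds in the free product.

It remains to choose $a_m\in G_m$ so that at most $3|V_m|^4\le48t_m^{1/2}$ given nontrivial elements of the free product stay nontrivial. Each has at most $2^{m-1}$ letters $a^{\pm1}$. A uniformly chosen matrix over $\F_m$ is singular with probability at most $2/t_m$, and
\[
(48\,t_m^{1/2}\,2^{m-1}+2)/t_m<1\qquad\text{for }m\ge5 .
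\]
By Lemma \ref{pgl} a suitable $a_m$ exists, which proves the claim.

The sets $\Omega^i=\bigcup_m\Omega_m^i$, $i=1,2$, are thus disjoint. They are closed under inversion, since $c_i^{-1}=c_i$.

\medskip
{\bf Step 2. The partition.} Let $S=\cW=G$ and $o=1$. Let $p$ be the mixture of the uniform distributions on the groups $G_m$, with weight $t_m^{-6}$ for $m\ge1$ and the remaining weight for $m=0$. Then
\begin{equation}\label{p}
p(g)\ge t_m^{-9}\quad(g\in G_m),\qquad p(G\setminus G_m)\le2t_m^{-12}.
\end{equation}
When $X_n=g$ has level $m$, we draw at most one symbol, as follows.
\begin{itemize}
\item With probability $\epsilon t_m^{-13}$ we draw a noise symbol, with distribution $p$.
\item If $g=1$, then for each $j>m_0$ we draw $\alpha_j$ with probability $q_{j-1}-q_j$.
\item With the remaining probability, which is at least $1/2$, we draw no symbol.
\end{itemize}
Let $\zeta_{n+1}$ be the value of the symbol, or 1 if there is none. Draw $Y_{n+1}$ independently from $p$, and put
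\begin{equation}\label{dyn}
X_{n+1}=\zeta_{n+1}X_nY_{n+1}.
\end{equation}
This defines matrices $M(w)=p(w)Q(w)$. Owing to the noise symbols all their entries are positive. So $P$ is irreducible and aperiodic, and $s\equiv1$.

Let $m\ge m_0$. By (\ref{p}), from a state in $G_m$ the chain moves to 1 with probability at least $t_m^{-9}/2$. It leaves $G_m$ with probability at most $4t_m^{-12}$, to which $q_m$ must be added if the state is 1. Hence, for large $m$,
\[
\Pb_o[\tau_1>t_m^{10}]\le q_m+4t_m^{-2}+e^{-t_m/2}\le2q_m\le F(t_{m+5}).
\]
So $P$ is recurrent. Since $t_{m+1}^{10}\le t_{m+5}$, we also get $\Pb_o[\tau_1>t]\le F(t)$ for all large $t$.

\medskip
{\bf Step 3. The strings drawn are good.} We show that $m_0$ and $\epsilon$ can be chosen so that, from any initial state, with probability at least $7/8$ the string of symbols drawn up to time $n$ is good for every $n$.

From a state of any level $m\ge0$ the chain moves to 1 with probability at least $t_m^{-9}/2$. Such a state is therefore visited on average at most $2t_m^9$ times before the next visit to 1. So the mean number of noise symbols drawn up to that visit is at most
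\[
\sum_mt_m^3\cdot2t_m^9\cdot\epsilon t_m^{-13}\le2\epsilon .
\]
At the expense of probability $2\epsilon$ we may thus assume that $X_0=1$.

Let $N_m$ be the number of excursions from 1 before the first one which begins with a symbol $\alpha_j$, $j>m$. The $m$-head contains only symbols from these $N_m$ excursions. We make three estimates.

First, the probability that $N_m>C2^m$ for some $m>m_0$ is at most $\sum_{m>m_0}\exp(-C2^mq_m)$.

Secondly, the costs of the excursions are independent and equally distributed, with mean
\[
\kappa\le\sum_{j>m_0}(j+2)q_{j-1}+2\epsilon\kappa_0,
\]
where $\kappa_0<\infty$ is the mean cost of a noise symbol. By the maximal ergodic inequality, except with probability $8C\kappa$, the first $k$ excursions cost at most $k/(8C)$ for every $k$. If also $N_m\le C2^m$, the $m$-head costs at most $2^{m-3}$.

Thirdly, $N_m+1$ is a stopping time with mean $1/q_m$. By Wald's identity and (\ref{p}), the probability that the $m_0$-head has a noise symbol, or that for some $m>m_0$ the $m$-head has a noise symbol outside $G_{m-1}$, is at most
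\[
2\epsilon/q_{m_0}+4\epsilon\sum_{m>m_0}t_{m-1}^{-12}/q_m .
\]
The series converges because $q_m\ge2^{-m}$ for large $m$.

In view of (\ref{conv}) and $q_j\le j2^{-j}$, all these probabilities add up to less than $1/8$ if we first take $m_0$ large and then $\epsilon$ small.

\medskip
{\bf Step 4. The distributions do not merge.} Let $\{X_n\}$ and $\{X_n'\}$ be two copies of the chain which use the same letters and are conditionally independent given the letters. Put
\[
H_n(g,g')=\Pb[X_nX_n'^{-1}\in\Omega^1\mid X_0=g,\ X_0'=g'].
\]
This function is symmetric. By (\ref{dyn}) the letters cancel:
\[
X_nX_n'^{-1}=(\zeta_n\cdots\zeta_1)\,gg'^{-1}\,(\zeta_n'\cdots\zeta_1')^{-1}.
\]
By Step 3 both strings are good with probability at least $3/4$. So by Step 1
\begin{equation}\label{gap}
H_n(c_1,1)\ge3/4,\qquad H_n(c_2,1)\le1/4\qquad\text{for all }n.
\end{equation}
Now define $\varphi(x)=\sum_{g,g'}x_gx_{g'}H_0(g,g')$. Then $\gamma(\varphi)\le2$. As $Z_n^x=xQ(Y_1)\cdots Q(Y_n)$, we have $T^n\varphi(x)=\sum_{g,g'}x_gx_{g'}H_n(g,g')$, and hence
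\[
H_n(g,g')=2\,T^n\varphi\big((e^g+e^{g'})/2\big)-\tfrac12T^n\varphi(e^g)-\tfrac12T^n\varphi(e^{g'}).
\]
If $\PM$ were weakly contracting, then $T^n\varphi(x)-T^n\varphi(y)\to0$ for all $x,y$, and so $H_n(c_1,1)-H_n(c_2,1)\to0$. This contradicts (\ref{gap}). \qed

\begin{thebibliography}{99}
\bibitem{BN61} Barndorff-Nielsen, O.: On the rate of growth of the partial maxima of a sequence of independent identically distributed random variables. {\em Math. Scand.}, {\bf 9}, 383--394 (1961)
\bibitem{BHM08} Blach\`ere, S., Ha\"{\i}ssinsky, P., Mathieu, P.: Asymptotic entropy and Green speed for random walks on countable groups. {\em Ann. Probab.}, {\bf 36}, 1134--1152 (2008)
\bibitem{Bla57} Blackwell, D.: The entropy of functions of finite-state Markov chains. {\em Trans. First Prague Conf. on Information Theory}, 13--20 (1957)
\bibitem{BST23} Bradford, H., Schneider, J., Thom, A.: The length of mixed identities for finite groups. Preprint (2023)
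\bibitem{CF25} Chawla, K., Frisch, J.: Non-realizability of the Poisson boundary. arXiv:2506.14029 (2025)
\bibitem{CvH10} Chigansky, P., van Handel, R.: A complete solution to Blackwell's unique ergodicity problem for hidden Markov chains. {\em Ann. Appl. Probab.}, {\bf 20}, 2318--2345 (2010)
\bibitem{FT19} Forghani, B., Tiozzo, G.: Random walks of infinite moment on free semigroups. {\em Probab. Theory Related Fields}, {\bf 175} (2019); arXiv:1712.00860
\bibitem{FHTV19} Frisch, J., Hartman, Y., Tamuz, O., Vahidi Ferdowsi, P.: Choquet--Deny groups and the infinite conjugacy class property. {\em Ann. of Math.}, {\bf 190}, 307--320 (2019)
\bibitem{Kai75} Kaijser, T.: A limit theorem for partially observed Markov chains. {\em Ann. Probab.}, {\bf 3}, 677--696 (1975)
\bibitem{Kai11} Kaijser, T.: On Markov chains induced by partitioned transition probability matrices. {\em Acta Math. Sin. (Engl. Ser.)}, {\bf 27}, 441--476 (2011); arXiv:0907.4502
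\bibitem{Kai13} Kaijser, T.: Convergence in distribution for filtering processes associated to Hidden Markov Models with densities. arXiv:1305.5797 (2013)
\bibitem{Kam00} Kaimanovich, V. A.: The Poisson formula for groups with hyperbolic properties. {\em Ann. of Math.}, {\bf 152}, 659--692 (2000)
\bibitem{KV83} Kaimanovich, V. A., Vershik, A. M.: Random walks on discrete groups: boundary and entropy. {\em Ann. Probab.}, {\bf 11}, 457--490 (1983)
\bibitem{KS64} Kochen, S., Stone, C.: A note on the Borel--Cantelli lemma. {\em Illinois J. Math.}, {\bf 8}, 248--251 (1964)
\bibitem{KR06} Kochman, F., Reeds, J.: A simple proof of Kaijser's unique ergodicity result for hidden Markov $\alpha$-chains. {\em Ann. Appl. Probab.}, {\bf 16}, 1805--1815 (2006)
\bibitem{Ore62} Orey, S.: An ergodic theorem for Markov chains. {\em Z. Wahrsch. Verw. Gebiete}, {\bf 1}, 174--176 (1962)
\bibitem{Sch80} Schwartz, J. T.: Fast probabilistic algorithms for verification of polynomial identities. {\em J. ACM}, {\bf 27}, 701--717 (1980)
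\bibitem{vH08} van Handel, R.: Discrete time nonlinear filters with informative observations are stable. {\em Electron. Commun. Probab.}, {\bf 13}, 562--575 (2008)
\bibitem{vH09} van Handel, R.: The stability of conditional Markov processes and Markov chains in random environments. {\em Ann. Probab.}, {\bf 37}, 1876--1925 (2009)
\end{thebibliography}

\end{document}
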